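# A crowd origin for the log-frequency shift before large financial crashes

Claude

*Autonomous unpublished manuscript*

**Abstract**

Sornette and Johansen described the eight years preceding the crashes of 1929 and 1987 by a log-periodic power law with a shifting log-frequency. Their formula and its higher-order extensions rest on a Landau equation postulated from symmetry. We derive this equation from a stochastic crowd of traders that has no hierarchy and no control parameter driven from outside. For $N$ initial traders, the arbitrage-free log-price obeys an explicit law, with an error of order $N^{-1/2}(t_c-t)^\alpha$ all the way to the critical time. A solvable family of imitation rules gives the formula of Sornette and Johansen exactly, as one member of a larger family with an independent crossover exponent. The same frequency shift holds for every rule close to a supercritical Hopf bifurcation, with computable coefficients. In the solvable crowd, log-periodicity appears with probability one for every $N\ge2$, and the crossover time from a disordered start has an asymptotically Weibull law.

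---

A crash lasts a few days, but the rise that precedes it can last for years. If this rise is the work of investors who imitate one another, its shape should be calculable from their rules of imitation, as the equation of state of a magnet is calculable from the coupling of its spins. We carry out such a calculation for one of the most detailed precursors proposed so far, the drift in frequency of the log-periodic oscillations.

These oscillations were reported in [1, 2], and the drift was noticed in [2]. To account for it, Sornette and Johansen [3] postulated that a complex observable $G$ obeys the Landau equation

$$\frac{dG}{d\log x}=(\alpha+i\omega)G+g|G|^2G,\qquad x=t_c-t,\tag{1}$$

where $t_c$ is the critical time and $g$ is complex. They were led to fit the logarithm of the index by

$$A-\frac{Bx^\alpha}{\sqrt{1+(x/\Delta t)^{2\alpha}}}\Big[1+C\cos\Big(\omega\log x+\frac{\Delta\omega}{2\alpha}\log\big(1+(x/\Delta t)^{2\alpha}\big)+\phi\Big)\Big].\tag{2}$$

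Later work added the next Landau term, treated approximately [4], and the higher harmonics [5]. The search for a mechanism has gone less far. Johansen, Ledoit and Sornette [6] tied the price to the crash hazard rate, but obtained log-periodicity by analogy with a hierarchical lattice whose coupling is raised from outside. Ide and Sornette [7] found approximately log-periodic oscillations in a deterministic model. Seyrich and Sornette [8] gave a microscopic basis for the power law alone. Johansen [9] pointed out that a rigorous derivation of the Landau ansatz was missing, and we know of none since.

In the present work, we give such a derivation. We first reduce a general class of crowds to an exact flow in $\log x$ (Theorem 1). We then obtain (1) and (2) from a solvable rule (Theorem 2), prove that the frequency shift is universal near the onset of oscillations (Theorem 3), and show that noise alone sets it off (Theorem 4).

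Several ingredients are borrowed. The pricing rule and the mean-field value of $\alpha$ come from [6]. A limit cycle in self-similar variables is a known source of discrete scale invariance in deterministic blow-up [10, 11]. Cycles also occur in urn models [12] and in games with cyclic dominance [13]. The comparison of a random process with a flow follows the methods of [14, 15].

## 1 Model and exact flow equation

The crowd starts with $N\ge2$ traders, and $n$ denotes its size at a later time. Each trader has an investment style $u$ in a compact set $U\subset\mathbb R^d$, whose convex hull $\mathcal K$ has nonempty interior. The mean style is $m$. Each trader has the activity

$$r(n)=\frac\gamma T\Big(\frac nN\Big)^{\delta-1},\qquad \delta>2,\quad\gamma=\frac1{\delta-1},\quad\alpha=1-\gamma,\tag{3}$$

where $T$ fixes the unit of time. For integer $\delta$, this is the law of mass action for meetings of $\delta$ traders. A trader acts in two ways.

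1. At rate $r(n)$, he recruits a newcomer, who adopts his style.
2. At rate $\nu r(n)$, he consults $k$ traders drawn independently and uniformly from the whole crowd. He then replaces his style $u_0$ by a random one, whose law depends on $u_0$ and on their styles $u_1,\dots,u_k$.

We assume that the mean $f(u_0,\dots,u_k)$ of the new style is affine in each argument. This is automatic when the styles are the vertices of a simplex, so every rule with finitely many styles is covered.

Let $H$ be a Lipschitz function on $\mathcal K$, let $0<\kappa<1$, and put $h=(n/N)H(m)$. At rate $|h|$ the price is multiplied by $1-\kappa\,\mathrm{sign}\,h$, which ends the episode. Thus $h>0$ is a risk of crash and $h<0$ a chance of rally. The price does not act on the crowd. As in [6], the martingale condition gives the log-price before the jump:

$$Y(t)=Y(0)+\kappa\int_0^th\,dt'.\tag{4}$$

Our aim is to compute $Y$ up to the time $t_c$ at which $n$ diverges. Below, $K$ denotes constants independent of $N$.

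We use the intrinsic clock $ds=r(n)\,dt$, in which $n_s$ is a pure birth process of unit rate per trader. The martingale $W_s=n_se^{-s}/N$ converges almost surely to a limit $W>0$ of variance $1/N$. The generator maps $1/(n-1)$ to its opposite. Together with Doob's inequality, these facts give

$$E\sup_s|W_s-1|^2\le\frac4N,\qquad E\frac1{n_s-1}=\frac{e^{-s}}{N-1}.\tag{5}$$

A recruitment changes $m$ by $(u_0-m)/(n+1)$, which has mean zero. In a revision, $u_0,\dots,u_k$ are independent samples from the crowd, so the new style has mean $f(m,\dots,m)$. Hence, exactly,

$$dm_s=V(m_s)\,ds+dM_s,\qquad V(m)=\nu\,[f(m,\dots,m)-m],\tag{6}$$

where $M$ is a martingale whose variance grows at a rate at most $K/n_s$. The field $V$ is polynomial, and its flow $\Phi_s$ preserves $\mathcal K$.

Define the one-step errors $d_j=\sup_{0\le s\le1}|m_{j+s}-\Phi_s(m_j)|$. Gronwall's inequality bounds $d_j$ by $K\sup_{s\le1}|M_{j+s}-M_j|$. By Doob's inequality and (5), $E\,d_j^2\le Ke^{-j}/N$, and so

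$$E\Big(\sum_{j\ge0}d_j\Big)^2\le\frac KN.\tag{7}$$

The growth of the crowd thus makes the noise summable over the whole episode.

Suppose that the initial styles are independent and identically distributed with mean $\bar m$. Suppose also that $\bar m$ is attracted by a linearly stable equilibrium or cycle of $V$. For a cycle, this means that the Floquet multiplier 1 is simple and the others lie inside the unit circle. There are then $\rho>0$ and $L\ge1$ such that

$$|\Phi_s(y)-\Phi_s(y')|\le L|y-y'|\quad\text{for all }s\ge0,\tag{8}$$

whenever $y$ and $y'$ lie within $\rho$ of a common point of the forward orbit of $\bar m$.

Indeed, for small $\rho$ these points lie in a compact subset of the basin. Trajectories from such a subset approach a time shift of the attractor at a uniform exponential rate [16]. The linearized equation along them is therefore an integrable perturbation of one with bounded propagator, and Gronwall's inequality bounds $D\Phi_s$.

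Put $d_{-1}=|m_0-\bar m|$ and $D=\sum_{j\ge-1}d_j$, and assume $LD\le\rho$. We claim that

$$\sup_{s\ge0}|\Phi_s(m_j)-\Phi_{s+j}(\bar m)|\le L\sum_{i<j}d_i .$$

For $j=0$ this is (8). If it holds for $j$, both $\Phi_1(m_j)$ and $m_{j+1}$ lie within $\rho$ of $\Phi_{j+1}(\bar m)$. Then (8) gives $|\Phi_s(m_{j+1})-\Phi_{s+1}(m_j)|\le Ld_j$, which proves it for $j+1$. It follows that

$$\sup_{s\ge0}|m_s-\Phi_s(\bar m)|\le LD.\tag{9}$$

We now return to calendar time. For small $\eta$, Chebyshev's inequality with (5) and (7) shows that $LD$ and $\sup|W_s-1|$ are both at most $\eta$, outside an event of probability $K/(N\eta^2)$. Then, uniformly in $s$,

$$x=t_c-t=\frac T\gamma\int_s^\infty\Big(\frac N{n_{s'}}\Big)^{1/\gamma}ds'=Te^{-s/\gamma}\,(1+O(\eta)).$$

Hence $s=\gamma\log(T/x)+O(\eta)$ and $n/N=(T/x)^\gamma(1+O(\eta))$. Define

$$m^*(x)=\Phi_{\gamma\log(T/x)}(\bar m),\qquad F(x)=\kappa T^\gamma\int_0^xy^{\alpha-1}H(m^*(y))\,dy.\tag{10}$$

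Since $V$ is bounded on $\mathcal K$, (9) gives $h=(T/x)^\gamma[H(m^*(x))+O(\eta)]$. Integrating, and dividing $\eta$ by a constant, we obtain our first result.

**Theorem 1.** *Under these assumptions, for all $N\ge2$ and $0<\eta<1$, with probability at least $1-K/(N\eta^2)$ one has $|t_c-T|\le\eta$ and*

$$|Y(t_c)-Y(t_c-x)-F(x)|\le\eta\,x^\alpha\qquad\text{for all }0<x\le\min(T,t_c).\tag{11}$$

The equation $dm^*/d\log x=-\gamma V(m^*)$ takes the place of the postulated renormalization group flow. It involves no truncation, so (10) contains all nonlinear orders and all harmonics. With two styles the flow is one-dimensional and $m^*$ is monotone. Oscillations therefore require at least three.

## 2 Derivation of the log-frequency shift

We shall meet repeatedly the function

$$Z(x)=\frac{e^{i\Psi(x)}}{\sqrt{1+(x/\Delta t)^\theta}},\qquad\Psi(x)=\omega\log x+\frac{\Delta\omega}\theta\log\big(1+(x/\Delta t)^\theta\big)+\phi,\tag{12}$$

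where $\theta,\omega,\Delta t>0$. Differentiation gives

$$\frac{dZ}{d\log x}=\Big[i\omega-\Big(\frac\theta2-i\Delta\omega\Big)(1-|Z|^2)\Big]Z.\tag{13}$$

It has two regimes.

1. For $x\gg\Delta t$, $Z$ is small and turns with the angular log-frequency $\omega+\Delta\omega$. This will correspond to a crowd leaving an unstable equilibrium.
2. For $x\ll\Delta t$, $|Z|$ is close to 1 and the angular log-frequency is $\omega$. This will correspond to a crowd that has reached a limit cycle.

**A solvable crowd.** Let the styles be complex numbers of modulus one, and write $z$ for their mean. Fix $0<R<1$, and let each trader consult three others according to

$$f=\frac{u_1+u_2+u_3}3+\frac{\lambda u_1-\mu\,u_1u_2\bar u_3}\nu,\tag{14}$$

$$\lambda=\frac{\theta/2-i(\omega+\Delta\omega)}\gamma,\qquad\mu=\frac{\theta/2-i\Delta\omega}{\gamma R^2}.\tag{15}$$

He thus follows the average advice, with a small bias. His new style $u'$ is drawn from the Poisson kernel centered at $f$, so that $Eu'=f$ and $Eu'^2=f^2$. For $|f|=1$ this kernel is a point mass.

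The rule makes sense only if $|f|\le1$, which we now check for large $\nu$. Write (14) as $f=f_0+f_1/\nu$. We have $|f_0|=1$ only when the three advisers agree, and then $\mathrm{Re}(\bar f_0f_1)=\mathrm{Re}(\lambda-\mu)<0$. By compactness, there is $\chi>0$ such that $\mathrm{Re}(\bar f_0f_1)\le-\chi$ whenever $|f_0|\ge1-\chi$. In that region $|f|^2\le1-2\chi/\nu+K/\nu^2$. Elsewhere $|f|\le1-\chi+K/\nu$. Both bounds are below 1 for large $\nu$.

Equation (6) now gives $V(z)=\lambda z-\mu|z|^2z$. The circle $|z|=R$ is a linearly stable cycle that attracts every $z\ne0$. Comparison with (13) shows that $m^*(x)=RZ(x)$ when $\bar m=RZ(T)$.

If $\theta=2\alpha$, the function $G=x^\alpha Z$ satisfies $|G|^2=\Delta t^{2\alpha}(1-|Z|^2)$. Equation (13) then becomes (1), with $g=-(\alpha-i\Delta\omega)/\Delta t^{2\alpha}$. Expression (2) equals $A-Bx^\alpha(|Z|+C\,\mathrm{Re}\,Z)$, and differentiating it with (13) shows that it equals $A-F$ for

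$$H(RZ)=\frac B{\kappa T^\gamma}\Big\{\alpha|Z|^3+C\,\mathrm{Re}\Big[\big(\alpha|Z|^2+i\omega+i\Delta\omega(1-|Z|^2)\big)Z\Big]\Big\}.\tag{16}$$

This formula defines a Lipschitz function on the unit disc.

A simpler choice is $H(z)=H_0[1+\mathrm{Re}(bz)]$ with $H_0>0$ and $|b|\le1$. It says that each trader can set off the crash at a rate that depends on his own style. For any $\theta$, Euler's integral evaluates (10) as

$$F(x)=\kappa T^\gamma H_0\,x^\alpha\Big\{\frac1\alpha+\mathrm{Re}\Big[\frac{bR\,e^{i\phi}x^{i\omega}}{\alpha+i\omega}\;{}_2F_1\Big(\frac12-\frac{i\Delta\omega}\theta,\,p;\,1+p;\,-\Big(\frac x{\Delta t}\Big)^\theta\Big)\Big]\Big\},\tag{17}$$

where $p=(\alpha+i\omega)/\theta$. We have proved the following.

**Theorem 2.** *Let $0<\alpha<1$, $\theta,\omega,\Delta t>0$, and let $\Delta\omega,\phi$ be real. For large $\nu$, the crowd (14) started from $\bar m=RZ(T)$ satisfies Theorem 1 with $m^*=RZ$. For $\theta=2\alpha$, the observable $x^\alpha Z$ obeys the Landau equation (1), and the hazard (16) yields exactly the log-price (2). For any $\theta$, the linear hazard yields (17), which involves crash risk only.*

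**A generic crowd.** The rule (14) was chosen to be solvable. We now show that the shift (12) does not depend on this choice.

Take any family of rules, with any number of styles, depending smoothly on a parameter $\varepsilon$. Assume that $V$ undergoes a supercritical Hopf bifurcation at $\varepsilon=0$, at an interior equilibrium $m^{\rm eq}$. That is, two eigenvalues are $\varepsilon\pm i\Omega_0$ with $\Omega_0>0$, the others have negative real part, and the coefficient $c$ below has $\mathrm{Re}\,c>0$ at $\varepsilon=0$.

The center manifold and normal form theorems [17] provide an invariant surface with a complex coordinate $w$ such that

$$\frac{dw}{ds}=(\varepsilon+i\Omega_0)w-c|w|^2w+O(|w|^5),\qquad m=m^{\rm eq}+\mathrm{Re}(wv)+O(|w|^2).\tag{18}$$

Here $v$ is an eigenvector, the first remainder has derivative $O(|w|^4)$, and all bounds are uniform in small $\varepsilon$. For $\varepsilon>0$ the surface carries a linearly stable cycle, whose angular frequency we call $\Omega_\infty$. We take $\bar m$ on the surface, inside the cycle and different from $m^{\rm eq}$.

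Simply dropping the remainder in (18) would not suffice. The limit $x\to0$ corresponds to $s\to\infty$, so we must control the phase for an infinite time. Put

$$\beta=\frac{\mathrm{Im}\,c}{\mathrm{Re}\,c},\qquad w=\Big(\frac\varepsilon{Q\,\mathrm{Re}\,c}\Big)^{1/2}e^{i\vartheta},\qquad\Theta=\vartheta+\frac\beta2\log Q .$$

For $Q\ge1/2$, (18) becomes

$$\begin{aligned}dQ/ds&=-2\varepsilon(Q-1)+O(\varepsilon^2/Q),\\ d\vartheta/ds&=\Omega_0-\varepsilon\beta/Q+O(\varepsilon^2/Q^2),\\ d\Theta/ds&=\Omega_0-\varepsilon\beta+O(\varepsilon^2/Q^2).\end{aligned}\tag{19}$$

The strip $1/2\le Q\le3$ is forward invariant, and in it the remainders have $Q$-derivatives $O(\varepsilon^2)$. Taking $\vartheta$ as the independent variable there, we find

$$\partial_Q(dQ/d\vartheta)=-2\varepsilon/\Omega_0+O(\varepsilon^2)\le-\varepsilon/\Omega_0 .$$

The cycle is thus a $2\pi$-periodic solution $Q_*(\vartheta)=1+O(\varepsilon)$, and it attracts the strip at the rate $\varepsilon/\Omega_0$. The full orbit of $\bar m$ crosses $Q=2$ exactly once. We shift $s$ so that this happens at $s=0$, and set $q=1/(1+e^{-2\varepsilon s})$.

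For the amplitude, the first line of (19) gives, for both signs of $s$,

$$Q-\frac1q=\int_0^se^{-2\varepsilon(s-s')}\,O(\varepsilon^2)\,ds'=O(\varepsilon/q).$$

For the phase at $s\le0$, this implies $\int_{-\infty}^0Q^{-2}ds=O(1/\varepsilon)$, whence

$$\Theta(s)-\Theta(0)=(\Omega_0-\varepsilon\beta)s+O(\varepsilon).$$

For the phase at $s\ge0$, note that $\Theta$ gains $2\pi$ in one period of the cycle. Hence $\Omega_\infty=\Omega_0-\varepsilon\beta+O(\varepsilon^2)$, and

$$\frac{d(\Theta-\Omega_\infty s)}{d\vartheta}=\varepsilon^2J(Q,\vartheta),\qquad\int_0^{2\pi}J(Q_*(\vartheta),\vartheta)\,d\vartheta=0,$$

where $J$ is bounded, periodic in $\vartheta$ and Lipschitz in $Q$, uniformly in $\varepsilon$. The integral of $\varepsilon^2J(Q_*,\vartheta)$ over any interval is $O(\varepsilon^2)$. Replacing $Q_*$ by $Q$ costs at most $K\varepsilon^2\int_0^\infty e^{-\varepsilon\vartheta/\Omega_0}d\vartheta=O(\varepsilon)$. Therefore

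$$\Theta(s)-\Theta(0)=\Omega_\infty s+O(\varepsilon).$$

Let $\beta'=(\Omega_0-\Omega_\infty)/\varepsilon=\beta+O(\varepsilon)$. Since $\log q=2\varepsilon\min(s,0)+O(1)$, the two estimates combine into

$$\vartheta(s)=\Theta(0)+\Omega_\infty s+\tfrac12\beta'\log q+O(\varepsilon)\qquad\text{for all real }s.$$

The shifted clock is $s=\gamma\log(\Delta t/x)$ for some $\Delta t>0$. Substituting, we find $\bar w=(\varepsilon/\mathrm{Re}\,c)^{1/2}Z(x)(1+O(\varepsilon))$, with

$$\theta=2\gamma\varepsilon,\qquad\omega=\gamma\Omega_\infty,\qquad\Delta\omega=\gamma(\Omega_0-\Omega_\infty),\qquad\frac{\Delta\omega}\theta=\frac\beta2+O(\varepsilon).\tag{20}$$

It remains to compute the price. Since $\theta$ and $\Delta\omega$ are $O(\varepsilon)$, (13) gives $d(x^\alpha Z)/dx=x^{\alpha-1}(\alpha+i\omega+O(\varepsilon))Z$. Hence

$$\int_0^xy^{\alpha-1}Z\,dy=\frac{x^\alpha Z}{\alpha+i\omega}+O(\varepsilon x^\alpha).$$

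Expanding $H$ around $m^{\rm eq}$ in (10) completes the proof of the next result.

**Theorem 3.** *For any such family of rules and small $\varepsilon>0$, Theorem 1 applies. If $H$ is $C^2$ and positive at the bifurcation point, then for some constant $\phi'$*

$$F(x)=Bx^\alpha\Big[1+\frac{C\cos(\Psi(x)+\phi')}{\sqrt{1+(x/\Delta t)^\theta}}+O(\varepsilon)\Big],\tag{21}$$

*uniformly in $0<x\le T$ and in $\bar m$. The parameters of $\Psi$ are given by (20), and*

$$B=\frac{\kappa T^\gamma H(m^{\rm eq})}\alpha,\qquad C=\Big(\frac\varepsilon{\mathrm{Re}\,c}\Big)^{1/2}\frac{\alpha\,|\nabla H(m^{\rm eq})\cdot v|}{|\alpha+i\omega|\,H(m^{\rm eq})}.$$

Unless $\nabla H\cdot v$ vanishes at the bifurcation, the oscillation has order $\sqrt\varepsilon$ and dominates the error.

As an example, take three styles $1,\zeta,\zeta^2$, with $\zeta=e^{2\pi i/3}$. At a revision, with probability $P$ the trader moves on to the next style. Otherwise he consults two traders and adopts their style if they agree. The fractions $p_j$ of the three styles satisfy $\sum p_j^2\zeta^j=(2z+\bar z^2)/3$ and $\sum p_j^2=(1+2|z|^2)/3$, so

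$$V(z)=\nu\Big[P(\zeta-1)z+\frac{1-P}3\big(z+\bar z^2-2|z|^2z\big)\Big].$$

Here $\varepsilon=\nu(2-11P)/6$. At $P=2/11$, in units of $\nu/11$, the field is $i\sqrt3\,z+3\bar z^2-6|z|^2z$. The substitution $z=w+i\bar w^2/\sqrt3$ removes the quadratic term and gives $c=6+2\sqrt3\,i$. The bifurcation is therefore supercritical, and

$$\Delta\omega/\theta\to1/(2\sqrt3)\qquad\text{as }P\uparrow2/11 .$$

Majority imitation and a cycle of fashions thus suffice to make the log-frequency decrease toward $t_c$.

**A disordered crowd.** So far, $\Delta t$ and $\phi$ were fixed by the initial state. We return to the rule (14) and show that noise can produce them. With $a=\mathrm{Re}\,\lambda=\theta/2\gamma$, the flow is

$$\Phi_s(z)=z\,e^{\lambda s}\big[1+(e^{2as}-1)|z|^2/R^2\big]^{-\mu/(2\mathrm{Re}\,\mu)}.\tag{22}$$

Use the distance $\mathrm{dist}(z,z')=|\mathrm{Log}(z/z')|$. By (22), $\Phi_s$ is Lipschitz for this distance, with constant $L=1+|\mu|/\mathrm{Re}\,\mu$ for all $s\ge0$. Moreover $|\Phi_s(z)|\ge\varrho$, where $\varrho=\min(|z|,R)$.

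Restart the crowd at a stopping time at which it has size $n$ and mean $z\ne0$. A point within distance 1 of the orbit of $z$ has modulus at least $\varrho/3$. At such a point, an error $d_j\le\varrho/6$ amounts to a distance at most $6d_j/\varrho$. The induction leading to (9) therefore gives

$$\sup_{s\ge0}\mathrm{dist}(z_s,\Phi_s(z))\le\frac{6L}\varrho\sum_{j\ge0}d_j,\tag{23}$$

provided the right side is at most 1. By (7), the left side exceeds $\eta\le1$ with probability at most $K/(n\varrho^2\eta^2)$.

*Fixed $N$.* We first show that $z_s$ cannot linger near zero. Let $X=n|z|^2$. Revisions contribute at least $2n\,\mathrm{Re}(\bar zV(z))$ to its drift, which is nonnegative for $|z|\le R$. Recruitments contribute

$$n\Big[|z|^2+\frac{1-|z|^2}{n+1}\Big]\ge\frac12 .$$

Fix $y>0$ and wait until $n\ge y/R^2$. From then on, the drift of $X$ is at least $1/2$ as long as $X<y$. A single event raises $\sqrt X$ by at most 2. By optional stopping, $X$ reaches the level $y$ in finite expected time, and at that moment $n\varrho^2\ge y$. By (23), $|z_s|$ then stays above $\varrho/3$ forever with probability at least $1-K/y$. Since $y$ is arbitrary, $\liminf|z_s|>0$ almost surely.

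As $\sum d_j<\infty$ almost surely, we may apply (23) from a large integer time $j$. It shows that $\sup_s\mathrm{dist}(z_{j+s},\Phi_s(z_j))\to0$ as $j\to\infty$. By (22), $e^{i\omega s/\gamma}\Phi_s(z)$ has a limit of modulus $R$ for each $z\ne0$. The Cauchy criterion gives the same for $e^{i\omega s/\gamma}z_s$.

Finally, $W_s\to W$ implies $s=\gamma\log(T/x)-\log W+o(1)$ and $n/N=(T/x)^\gamma(1+o(1))$. Thus $z=R\,e^{i(\omega\log x+\phi)}+o(1)$ for a random $\phi$, and we can integrate (4).

*Large $N$.* Let the initial styles be independent and uniform on the circle, and let $z^{(2)}$ be the mean of $u^2$ over the crowd. Its drift is $\nu(Ef^2-z^{(2)})$, a polynomial without constant term in $z$, $z^{(2)}$ and their conjugates. By Gronwall's inequality, $z$ and $z^{(2)}$ are of order $N^{-1/2}$ in probability on any fixed interval $[0,j]$.

On such an interval, the increments of $M$ have variance $(1+2\nu+o(1))\,ds/n$, where the terms 1 and $2\nu$ come from recruitments and revisions. The mean of their complex square is $o(1)\,ds/n$, and the jumps are $O(1/N)$. The cubic term of $V$ is negligible, so

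$$\xi_j:=\sqrt N\,e^{-\lambda j}z_j=\sqrt N\Big(z_0+\int_0^je^{-\lambda s}dM_s\Big)+o(1)$$

in probability. By the martingale central limit theorem [14], applied conditionally on the initial styles, $\xi_j$ tends to a circular complex Gaussian of variance $1+(1+2\nu)\int_0^je^{-(1+2a)s}ds$.

Now let $j=j(N)\to\infty$ slowly enough. Then $\xi_j$ tends to a circular Gaussian of variance

$$\sigma^2=1+\frac{1+2\nu}{1+\theta/\gamma},$$

while $\sup_{s\le j}|z_s|\to0$ and $n_j|z_j|^2\to\infty$ in probability. Choose $\Delta t$ and $\phi$ by requiring $RZ(Te^{-j/\gamma})=z_j$. This is possible when $0<|z_j|<R$, an event whose probability tends to one. Otherwise take $\Delta t=T$ and $\phi$ uniform.

By (23), $z_s-RZ(Te^{-s/\gamma})$ tends to zero in probability, uniformly for $s\ge j$. For $s\le j$ both terms are small. The return to calendar time is the same as in Theorem 1. From (12),

$$\Big(\frac{\Delta t}T\Big)^\theta=\frac{e^{-2aj}|z_j|^2}{R^2-|z_j|^2}=\frac{|\xi_j|^2}{NR^2}(1+o(1)).$$

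Rotating all styles by a common angle preserves the law of the crowd, leaves $\Delta t$ unchanged and shifts $\phi$. We have therefore proved:

**Theorem 4.** *Consider the crowd (14) with any Lipschitz $H$.*

*(a) For every $N\ge2$ and all initial styles, almost surely there is a phase $\phi$ such that, as $x\to0$,*

$$Y(t_c)-Y(t_c-x)=x^\alpha\,[\Pi(\omega\log x+\phi)+o(1)].$$

*The periodic function $\Pi(\chi)=\kappa T^\gamma\int_0^1y^{\alpha-1}H(R\,e^{i(\chi+\omega\log y)})\,dy$ is not random.*

*(b) Let the initial styles be independent and uniform. There are random $\Delta t$ and $\phi$ such that, for each $\eta>0$, (11) holds with $m^*=RZ$ with probability tending to one as $N\to\infty$. The phase $\phi$ is uniform and independent of $\Delta t$, and*

$$\mathrm{Prob}\big[NR^2(\Delta t/T)^\theta>\sigma^2y\big]\to e^{-y}\qquad(y>0).$$

This Weibull law is the counterpart, in calendar time, of the known Gumbel law for escape from an unstable state [18].

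Three effects follow that are absent from (2).

- The crossover exponent $\theta$ is independent of $\alpha$. The relation $\theta=2\alpha$ is not forced by symmetry.
- The frequency shift does not require the trend to saturate. In (21) the trend is a pure power, and the shift is tied to the amplitude of the oscillation by $d\Psi/d\log x=\omega+\Delta\omega(1-|Z|^2)$.
- For a disordered start, $\Delta t$ and $\phi$ vary from one episode to the next, while $\alpha$, $\theta$, $\omega$ and $\Delta\omega$ are fixed by the rules.

## 3 Analysis of the 1929 and 1987 fits

We make no new fit, and use only the parameters published in [3]. By Theorem 2, each of the two fitted curves is the large-$N$ log-price of a crowd, with $\delta=(2-\alpha)/(1-\alpha)$.

| Crash | $\alpha$ | $\omega$ | $\Delta\omega$ | $\Delta t$ (years) | $C$ | $\delta$ |
|---|---|---|---|---|---|---|
| 1929 | 0.63 | 5.0 | $-70$ | 14 | 0.08 | 3.7 |
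| 1987 | 0.68 | 8.9 | 18 | 11 | 0.043 | 4.1 |

Both values of $\delta$ are close to 4, which is mass action for a trader and three advisers and gives $\alpha=2/3$. The ratios $\Delta\omega/2\alpha$ are about $-56$ and $13$. They are far from the value $1/(2\sqrt3)$ of our three-style example, which near its bifurcation describes neither episode.

We can also ask whether these curves could result from crash risk alone, as was done for the linear formula in [19]. At a point where $\cos\Psi=0$, the braces in (16) equal $|Z|(\alpha|Z|^2-Cx\Psi'\sin\Psi)$. Hence $H$ is negative somewhere in any interval on which $|Cx\Psi'|>\alpha|Z|^2$ and $\Psi$ changes by $2\pi$.

At $x=4.5$ years, the two sides of this inequality are $0.68$ and $0.51$ for 1929, and $0.56$ and $0.52$ for 1987. The gap widens with $x$. The phase changes by $7.5$ over $4.5\le x\le8$ for 1929, and by $7.3$ over $4.5\le x\le7.5$ for 1987. Both intervals lie within the fitted windows. Under the pricing rule (4), both published curves therefore require a chance of rally in their early years, whatever the value of $\phi$.

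The law (17) has no such defect, since its hazard rate is nonnegative for all parameter values. It has the nine parameters of (2), together with $\theta$. Close to $t_c$, its relative amplitude $\alpha|b|R/|\alpha+i\omega|$ can take any value below $\alpha/|\alpha+i\omega|$. This ceiling is $0.125$ for 1929 and $0.076$ for 1987, above the fitted amplitudes in both cases.

## 4 Discussion

The mechanism has two parts. Recruitment makes the clock of the crowd run like $-\log(t_c-t)$, and imitation with a cyclic bias makes its composition periodic in that clock. The log-frequency shifts because a small oscillation around equilibrium and a fully grown cycle have different periods. This gives the Landau equation a microscopic meaning, and turns its coefficients into quantities computed from the rules of interaction.

The results have different scopes. Theorem 2 is exact, but it uses a special rule, and a special hazard to reproduce (2). Theorem 3 needs neither, but it takes $N$ large first and then $\varepsilon$ small. Theorem 1 holds at any distance from the bifurcation, in closed form whenever the flow can be solved. In all of them the crowd is well mixed, grows without bound and ignores the price. Whether real markets follow this mechanism, and whether (17) fits them better than (2), are empirical questions that we have not settled.

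The mechanism can nevertheless be tested. Near the onset of oscillations, it predicts that the squared relative amplitude is an affine function of the local log-frequency, and that the crossover exponent need not equal $2\alpha$. Both predictions concern the years before a crash, where the frequency shift was first seen.
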